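# Magic Angular Momenta and Asymptotically Exact Composite-Fermion Crystals in a Quantum Dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines all sufficiently large magic angular momenta, and the corresponding wave functions, for $N=3,\dots,7$ Coulomb electrons in the lowest Landau level. For $N=4$, 5 and 7 there are infinitely many magic numbers that follow neither from compact composite-fermion states nor from polygonal symmetry. One family of wave functions accounts for every large magic number. It is a composite-fermion crystal with at most one vibrational quantum, and its overlap with the exact state is proved to tend to unity. The number of attached vortices is proportional to the angular momentum, with coefficients obtained in closed form. For six and seven electrons, the squared overlap of the purely geometrical wave function tends only to 0.773 and 0.806.

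**Keywords:** quantum dot, magic number, composite-fermion crystal, Wigner molecule, yrast state

## §1. Introduction

The lowest energy $E(M)$ of a quantum dot in a strong magnetic field has downward cusps at special values of the total angular momentum $M$, called magic numbers. Seki, Kuramoto and Nishino [1] diagonalized systems of up to seven electrons. They found a series $\tilde S_N$ with interval $N-1$ besides the polygonal series $S_N$ with interval $N$ [2,3]. They concluded that these two series, together with the compact composite-fermion (CF) states [4], identify all magic numbers, and that the geometrical picture takes over from the CF picture as $M$ grows.

Both pictures have since been developed. The geometrical one became the rotating-electron-molecule wave function of Yannouleas and Landman [5]. Its vibrations have been treated in the harmonic approximation, which reproduces numerical spectra well [3,6]. The CF calculations were extended beyond compact states [7]. Following Yi and Fertig [8], Chang, Jeon and Jain [9] multiplied the molecular wave function by a Jastrow factor. For $N=6$ this *CF crystal* has overlap about 99% with the exact state at fillings 1/7 and 1/9. These comparisons are numerical and concern finitely many $M$. To our knowledge, none of these wave functions has been shown to become exact for $N\ge4$.

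Here we settle the large-$M$ problem for $3\le N\le7$. We find all the cusps, and show that the identification in ref. [1] misses a positive fraction of them for $N=4,5,7$. We then construct CF crystals that converge to the exact states. The only computer-assisted input is the published classification of classical equilibria [10]. All decimals derived below are values of closed formulas.

Section 2 fixes the model and coordinates. The magic numbers are derived in §3, and the limiting wave functions in §4. Section 5 compares them with the two pictures and proves the main result, Theorem 3. Section 6 discusses its scope.

## §2. Model and Choice of Coordinates

Lengths are measured in units of $\sqrt2$ times the magnetic length. A spin-polarized state of angular momentum $M\ge M_0=N(N-1)/2$ is an antisymmetric homogeneous polynomial of degree $M$ in $z\in\mathbb C^N$, with weight $e^{-|z|^2}$. Let $E(M)$ be the lowest expectation value of
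$$U(z)=\sum_{i<j}|z_i-z_j|^{-1}.$$
We call $M$ *magic* if it is a downward cusp:
$$E(M+1)+E(M-1)-2E(M)>0 .$$
Parabolic confinement adds a term linear in $M$, which does not affect this condition.

Let $Z=\sum z_i/\sqrt N$ and $X=\{z:Z=0\}$. Let $\mathcal P_M$ be the space of translation-invariant states of degree $M$. The full space of degree $M$ is $\bigoplus_kZ^k\mathcal P_{M-k}$, and $U$ does not act on $Z$. Integration over the radius in $X$ gives
$$E(M)=\min_{k\ge0}g(M-k)\,e(M-k),\qquad g(M)=\frac{\Gamma(M+N-3/2)}{\Gamma(M+N-1)}. \tag{2.1}$$
Here $e(M)$ is the minimum over $\mathcal P_M$ of $\int W|\Psi|^2/\int|\Psi|^2$, where the integrals run over the unit sphere of $X$ and $W=|z|U(z)$. The function $W$ is integrable and depends only on the shape of the configuration, that is, on a point of the projective space of $X$.

We use the following known result.

**Classical minimum.** *Up to permutations, the only shape minimizing $W$ is the regular $N$-gon for $N=3,4,5$, and the regular $(N-1)$-gon with one particle at its center for $N=6,7$.*

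The critical points of $W$ are the planar central configurations of $N$ equal masses. Moczurad and Zgliczyński [10, Theorem 1 and Appendix] proved by interval arithmetic that the known finite lists are complete for $N\le7$. The shapes above are the lowest entries, and are the familiar classical ground states [11].

Let $n$ be the number of particles on the ring, so that $n=3,4,5,5,6$ for $N=3,\dots,7$. Put $\zeta=e^{2\pi i/n}$. The vector $e_j$, $0\le j<n$, has ring components $\zeta^{(1-j)k}/\sqrt n$ $(k\in\mathbb Z_n)$ and central component zero, except for $j=1$:

- For $N\le5$ the index $j=1$ is omitted.
- For $N=6,7$, $e_1$ has ring components $1/\sqrt{nN}$ and central component $-\sqrt{n/N}$.

These vectors form an orthonormal basis of $X$, and $x=e_0$ is the classical minimum. We write
$$a=W(x),\qquad \ell_j(z)=\langle e_j,z\rangle,\qquad \xi_j=\ell_j/\ell_0\quad(j\ge1).$$
A shape is then represented by $x+\xi$, with $\xi=\sum_{j\ge1}\xi_je_j$.

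The cyclic shift of the ring multiplies $\ell_j$ by $\zeta^{1-j}$, and its sign is $(-1)^{n-1}=\zeta^{M_0}$. Hence $\Psi(x+\xi)$, for $\Psi\in\mathcal P_M$, contains the monomial $\prod\xi_j^{k_j}$ only if
$$\sum_j jk_j\equiv r\pmod n,\qquad r:=(M-M_0)\bmod n. \tag{2.2}$$
For the constant monomial this is the selection rule of refs. [1,2].

## §3. Vibrational Series of Magic Numbers

### 3.1 Result

Put $\theta_l=\pi l/n$, $j'=n-j$, $\kappa=n^{3/2}/16$, and
$$\sigma_j=\sum_{l=1}^{n-1}\frac{\sin^2j\theta_l}{\sin^3\theta_l}=\sigma_{n-j}.$$
The nonzero values needed are:

- $n=3$: $\sigma_1=4/\sqrt3$.
- $n=4$: $\sigma_1=1+2\sqrt2$, $\sigma_2=4\sqrt2$.
- $n=5$: $\sigma_1=5.505528$, $\sigma_2=9.711377$.
- $n=6$: $\sigma_1=5+4/\sqrt3$, $\sigma_2=12+4/\sqrt3$, $\sigma_3=17$.

For $N=6,7$ let $c_{10}=\sqrt N$ and $c_{j0}=1$ for $j\ge2$. For $N\le5$ let all $c_{j0}=0$. Define
$$\Omega=8(N-n)+2\sigma_1,\quad A_j=\Omega+4c_{j0}^2+\sigma_{j-1},\quad B_j=12c_{j0}c_{j'0}+3(\sigma_1-\sigma_j),$$
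$$t_j=\frac{2B_j}{A_j+A_{j'}+\sqrt{(A_j+A_{j'})^2-4B_j^2}},\qquad \omega_j=A_j-B_jt_j. \tag{3.1}$$

**Table I.** Frequencies, and the parameters $t_j=t_{j'}$.

| $N$ | $\Omega$ | $\omega_1$ | $\omega_2$ | $\omega_3$ | $\omega_4$ | $\omega_5$ | $t_1,\dots,t_{\lfloor n/2\rfloor}$ |
|---|---|---|---|---|---|---|---|
| 3 | 4.619 | – | 6.928 | | | | 0 |
| 4 | 7.657 | – | 10.091 | 13.314 | | | 0, −0.25423 |
| 5 | 11.011 | – | 11.590 | 15.795 | 20.722 | | 0, −0.39049 |
| 6 | 19.011 | 29.017 | 28.510 | 32.716 | 18.728 | | 0.47610, −0.01009 |
| 7 | 22.619 | 37.818 | 32.869 | 37.198 | 42.560 | 28.128 | 0.40318, −0.11767, −0.21852 |

**Theorem 1.** *Let $\varepsilon_0=0$, $\varepsilon_1=\Omega$, and $\varepsilon_r=\omega_r$ for $2\le r<n$. There is a constant $\lambda$ such that, as $M\to\infty$,*
$$E(M)=a\,g(M)+M^{-3/2}\,[\lambda+\kappa\varepsilon_r+o(1)]. \tag{3.2}$$
*A sufficiently large $M$ is magic if and only if it satisfies the following condition.*

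| $N=3$ | $N=4$ | $N=5$ | $N=6$ | $N=7$ |
|---|---|---|---|---|
| $M\equiv0\pmod 3$ | $M\equiv0\pmod 2$ | $M\equiv0,2,3\pmod 5$ | $M\equiv0\pmod 5$ | $M\equiv0\pmod 3$ |

### 3.2 Vibrations

Under the displacement $x\to x+\xi$, each bond vector is multiplied by a factor $1+u_{kl}$. Here $l=0$ denotes the bond from the center to site $k$, and $1\le l<n$ the bond from $k$ to $k+l$. Every ring bond is thus counted twice. We have
$$u_{kl}=\sum_jc_{jl}\,\xi_j\zeta^{-jk},\qquad c_{jl}=\frac{\zeta^{(1-j)l}-1}{\zeta^l-1}\quad(l\ge1).$$
Write $\langle\cdot\rangle$ for the average over $k$. Then
$$\langle u_l\rangle=0,\qquad\langle|u_l|^2\rangle=\sum_j|c_{jl}|^2|\xi_j|^2,\qquad\langle u_l^2\rangle=\sum_jc_{jl}c_{j'l}\,\xi_j\xi_{j'}, \tag{3.3}$$
and for $l\ge1$,
$$|c_{jl}|^2=\frac{\sin^2(j-1)\theta_l}{\sin^2\theta_l},\qquad c_{jl}c_{j'l}=1-\frac{\sin^2j\theta_l}{\sin^2\theta_l}. \tag{3.4}$$

The exact expression for $W$ is
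$$W(x+\xi)=n^{3/2}\sqrt{1+|\xi|^2}\,\Big[(N-n)\langle|1+u_0|^{-1}\rangle+\sum_{l=1}^{n-1}\frac{\langle|1+u_l|^{-1}\rangle}{4\sin\theta_l}\Big].$$
Insert $|1+u|^{-1}=1-\operatorname{Re}u+\frac14|u|^2+\frac34\operatorname{Re}u^2+O(|u|^3)$. This gives $a=2\kappa\Omega$ and
$$W=a+Q(\xi)+O(|\xi|^3),\qquad Q=\kappa\sum_j\big(A_j|\xi_j|^2+B_j\operatorname{Re}\xi_j\xi_{j'}\big).$$
The form $Q$ is positive definite, because $A_j>0$ and $A_jA_{j'}-B_j^2=\omega_j\omega_{j'}>0$ for every coupled pair.

Consider entire functions $f(\eta)$ on $\mathbb C^{N-2}$ with weight $e^{-|\eta|^2}$. The form $\mathcal Q[f]=\int Q|f|^2e^{-|\eta|^2}$ corresponds to the operator
$$\kappa\sum_j\Big[A_j\partial_j\eta_j+\tfrac12B_j(\eta_j\eta_{j'}+\partial_j\partial_{j'})\Big]=\lambda+\kappa\sum_j\omega_jb_j^\dagger b_j .$$
Here $b_j=(\partial_j+t_j\eta_{j'})/\sqrt{1-t_j^2}$ are canonical boson operators, and the identity defines $\lambda$. Their vacuum is
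$$f_t(\eta)=\exp\Big(-\tfrac12\sum_jt_j\eta_j\eta_{j'}\Big),$$
and $b_j^\dagger f_t\propto\eta_jf_t$. The lowest eigenvalue among functions obeying (2.2) is therefore
$$\lambda_r=\lambda+\kappa\min\Big\{\sum k_j\omega_j:\ \sum jk_j\equiv r \pmod n\Big\}. \tag{3.5}$$

### 3.3 Passage to large $M$

Harmonic approximation at wells is known for Toeplitz operators with smooth symbols [12]. We give a direct argument that includes the Coulomb singularity and antisymmetry.

Fix a small ball $D=\{|\xi|<\delta_0\}$. It is invariant under cyclic shifts, and has $N!/n$ disjoint images under permutations, which we call wells. For some $c>0$ we have $W-a\ge c|\xi|^2$ on $D$, and $W-a\ge c$ outside the wells.

For $\Psi\in\mathcal P_M$ put
$$f_M(\eta)=\Psi(x+\eta/\sqrt M),\qquad \mu_M=(1+|\eta|^2/M)^{-M-N+1}.$$
Up to a factor depending only on $M$, the physical squared norm is $(n/N!)\int|f_M|^2\mu_M$. We adopt this normalization. Let $R\Psi$ be $f_M\mu_M^{1/2}$ restricted to $|\eta|<\delta_0\sqrt M$, so that $\|R\Psi\|_{L^2}^2$ is the total weight of the wells.

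We say that a sequence $\Psi_M$ has *profile* $f$ if $R\Psi_M\to fe^{-|\eta|^2/2}$ in $L^2$ and the weight outside the wells tends to zero. Inner products of such sequences converge to the inner products of their profiles.

**Lemma 1.** *Along each residue class $r$, $M(e(M)-a)\to\lambda_r$. If $\lambda_r$ is simple, the minimizer in $\mathcal P_M$ is unique for large $M$. With suitable phases, its profile is the corresponding eigenfunction.*

*Proof.* Let $p$ be a polynomial obeying (2.2). For $M\ge\deg p$ set
$$\phi=\ell_0^M\,p(\sqrt M\xi),\qquad \Psi=\mathcal A\phi/n,$$
where $\mathcal A$ is the signed sum over permutations. Then $\Psi\in\mathcal P_M$, and each of the $n$ cyclic shifts contributes $\phi/n$.

On the unit sphere outside $D$ we have $|\ell_0|\le(1+\delta_0^2)^{-1/2}$, so $\phi$ is uniformly exponentially small there. Thus, up to exponentially small errors, $\Psi$ equals $\phi$ on $D$ and vanishes outside the wells. Since $W$ is integrable, these errors contribute exponentially little to the energy.

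On $D$ we have $\mu_M\le e^{-|\eta|^2/2}$ and $0\le M(W-a)\le C|\eta|^2$. Dominated convergence gives
$$\limsup M(e(M)-a)\le\mathcal Q[p]/\|p\|^2 .$$
Since $Q$ is comparable to $|\eta|^2$, Taylor polynomials converge in the form norm. The upper limit is therefore at most $\lambda_r$.

Now let $\Psi_M$ be normalized minimizers. By the upper bound, their weight outside the wells is $O(1/M)$, and $\int|\eta|^2|R\Psi_M|^2$ is bounded. The holomorphic functions $f_M$ are bounded in $L^2$ on every ball. Hence every subsequence has a further subsequence that converges locally uniformly to an entire function $f$ obeying (2.2). The second-moment bound makes $f$ a profile, with $\|f\|=1$. Fatou's lemma gives
$$\liminf M(e(M)-a)\ge\mathcal Q[f]\ge\lambda_r .$$
This proves the limit and shows that $f$ is a lowest eigenfunction. Two orthogonal minimizers for infinitely many $M$ would give two orthogonal lowest eigenfunctions, which is impossible when $\lambda_r$ is simple. ∎

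*Proof of Theorem 1.* We have $g(M)\sim M^{-1/2}$ and
$$g(M-1)/g(M)=1+1/(2M+2N-5).$$
Since $e\ge a$, the $k$th term in (2.1) is at least $a\,g(M)[1+k/(2M+2N)]$. The term $k=0$ is $a\,g(M)[1+O(1/M)]$, so only bounded $k$ can give the minimum. Lemma 1 and $a/2=\kappa\Omega$ then yield (3.2) with
$$\varepsilon_r=\min\Big\{k\Omega+\sum k_j\omega_j:\ k+\sum jk_j\equiv r\pmod n\Big\}. \tag{3.6}$$

In each row of Table I, any two quanta cost more than each of $\Omega,\omega_2,\dots,\omega_{n-1}$. Also $\omega_1>\Omega$ whenever that mode exists. The minimum in (3.6) is thus attained uniquely, with the values stated in the theorem.

The second difference of $g$ is $O(M^{-5/2})$. That of $E$ is therefore
$$\kappa M^{-3/2}[\varepsilon_{r+1}+\varepsilon_{r-1}-2\varepsilon_r+o(1)],$$
with indices modulo $n$. No entry of Table II vanishes, and the positive entries give the stated list. ∎

**Table II.** Values of $\varepsilon_{r+1}+\varepsilon_{r-1}-2\varepsilon_r$.

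| $N$ | $r=0$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| 3 | **11.55** | −2.31 | −9.24 | | | |
| 4 | **20.97** | −5.22 | **0.79** | −16.54 | | |
| 5 | **31.73** | −10.43 | **3.63** | **0.72** | −25.65 | |
| 6 | **37.74** | −9.51 | −5.29 | −18.19 | −4.74 | |
| 7 | **50.75** | −12.37 | −5.92 | **1.03** | −19.79 | −13.70 |

For example, the small positive entry for $N=7$ is exactly $2\sqrt{3124/3+220\sqrt3}-2\sqrt{580+464\sqrt3}$.

## §4. Wave Function and Distribution Function

### 4.1 Wave function

We use the convention $\eta_0=1$.

**Theorem 2.** *For large $M$ the lowest state $\Psi_M$ is nondegenerate. If $r\ne1$, it lies in $\mathcal P_M$ and, suitably normalized, has profile $\eta_rf_t$. If $r=1$, then $\Psi_M=Z\Psi_{M-1}$.*

*Proof.* The unique minimizer in (3.6) has no quantum for $r=0$, one center-of-mass quantum for $r=1$, and the single quantum $b_r^\dagger$ otherwise. This fixes $k$ in (2.1) for large $M$ and shows that the relevant eigenvalue (3.5) is simple. Lemma 1 applies. ∎

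### 4.2 Distribution of angular momentum

Let $N_m$ be the occupation of the orbital $m$. Reference [1] observed that $N_m$ has a second peak at the origin in the series $\tilde S_N$. Its limiting form is a geometric distribution.

**Corollary.** *For $N=6,7$ and fixed $m$, as $M\to\infty$ through magic numbers,*
$$N_m\to\frac{\bar m^m}{(1+\bar m)^{m+1}},\qquad\bar m=\frac nN\,\frac{t_1^2}{1-t_1^2}.$$
*In particular $N_0\to0.804$ for $N=6$, and $N_0\to0.857$ for $N=7$.*

*Proof.* Under $|\Psi_M|^2e^{-|z|^2}$, the variable $Z$ and the radius, phase $\varphi$ and shape in $X$ are independent. The squared radius divided by $M$ tends to 1 in probability. By Theorem 2, the ring electrons recede to infinity, and the position of the central electron converges in law to $Z/\sqrt N-\sqrt{n/N}\,e^{i\varphi}\eta_1$.

For the magic residues, $\eta_1$ is a circular Gaussian of variance $1/(1-t_1^2)$. The limiting position is therefore a circular Gaussian of variance $1+\bar m$. Taking the expectation of $\sum_ie^{-s|z_i|^2}$ gives
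$$\sum_mN_m(1+s)^{-m-1}\to[1+s(1+\bar m)]^{-1}\qquad(s>0).$$
Since $0\le N_m\le1$, the coefficients of these power series converge. ∎

## §5. Interpretation of Magic-Number States

### 5.1 Comparison with the two selection rules

The series $S_N$ and $\tilde S_N$ consist of $M\equiv M_0$ modulo $N$ and modulo $N-1$, respectively. Compact CF states [1,4] have $M\equiv M^*$ modulo $N(N-1)$, where $M^*$ is the angular momentum of a compact filling of Landau levels. Comparison with Theorem 1 gives the following.

| $N$ | Values of $M^*$ | Large magic numbers missed by both rules | Fraction missed |
|---|---|---|---|
| 4 | $0,\pm2,\pm6$ | $M\equiv4,8\pmod{12}$ | 1/3 |
| 5 | $0,\pm2,\pm5,\pm10$ | $M\equiv3,7,8,12,13,17\pmod{20}$ | 1/2 |
| 7 | $0,\pm1,\pm3,\pm6,\pm7,\pm9,\pm14,\pm21$ | $M\equiv12,18,24,30\pmod{42}$ | 2/7 |

These cusps belong to states with one vibrational quantum. They are weak, and since $\varepsilon_r>0$ they lie above the chord joining the neighboring states with $r=0$. At large $M$ they are therefore not absolute ground states for any confinement strength.

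Reference [1] singled out four exceptional values: $M=12$ for $N=4$, $M=18$ and 22 for $N=5$, and $M=36$ for $N=7$. All four lie in the residue classes of these vibrational series.

### 5.2 Composite-fermion crystal

We attach $2q$ vortices to every pair and $2q'$ more to neighbors on the ring. For $N=7$ only, we attach $2q''$ more to opposite sites:
$$J=\prod_{i<j}(z_i-z_j)^{2q}\prod_{k\in\mathbb Z_n}(z_{k+1}-z_k)^{2q'}\prod_{k=0}^{2}(z_{k+3}-z_k)^{2q''}.$$
The trial state is
$$\Phi_M=\mathcal A\big[J\,\ell_r\,\ell_0^{\,M-1-\deg J}\big]\qquad(r\ne1), \tag{5.1}$$
with $\Phi_M=Z\Phi_{M-1}$ for $r=1$.

A determinant of Gaussians centered at the sites of $x$, dilated by $L$, is proportional to $\mathcal Ae^{L\ell_0}$. Its component of degree $M$ is proportional to $\mathcal A\ell_0^M$. Thus, for $r=0$, the choice $J=1$ is the rotating electron molecule [5], and $q'=q''=0$ is the CF crystal of ref. [9].

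Let the vortex numbers depend on $M$ in such a way that
$$2qM_0/M\to\alpha,\qquad2nq'/M\to\beta,\qquad6q''/M\to\delta .$$
We call these nonnegative limits *admissible* if they lie in the ranges below. The last column defines $\tau_j=\tau_{j'}$, with unlisted components zero and $\varphi_0=(1+\sqrt5)/2$.

| $N$ | Admissible range | $\tau_j$ |
|---|---|---|
| 3 | $\alpha\le0.5,\ \beta\le0.09$ | all zero |
| 4 | $\alpha\le0.5,\ \beta\le0.09$ | $\tau_2=-\alpha/3-\beta$ |
| 5 | $\alpha\le0.5,\ \beta\le0.09$ | $\tau_2=-\alpha/2-\varphi_0\beta$ |
| 6 | $\alpha\le0.59,\ \beta\le0.01$ | $\tau_1=2\alpha/\sqrt6,\ \ \tau_2=-\varphi_0\beta$ |
| 7 | $\alpha\le0.54,\ \beta\le0.023,\ \delta\le0.003$ | $\tau_1=2\alpha/\sqrt7,\ \ \tau_2=\delta-\alpha/7-2\beta,\ \ \tau_3=-2\alpha/7-3\beta$ |

**Theorem 3.** *For admissible limits, $\Phi_M\neq0$ for large $M$. Along each residue class $r\ne1$,*
$$\frac{|\langle\Psi_M,\Phi_M\rangle|^2}{\|\Psi_M\|^2\|\Phi_M\|^2}\to F_r^2\prod_{j\ge1}F_j,\qquad F_j=\frac{\sqrt{(1-t_j^2)(1-\tau_j^2)}}{1-t_j\tau_j},\quad F_0=1. \tag{5.2}$$
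*For $r=1$ the limit is the same as for $r=0$. The limit equals one if and only if $\tau=t$. This equation has an admissible solution for every $3\le N\le7$, given in Table III, and the solution is unique for $N=6,7$.*

**Table III.** Solutions of $\tau=t$, and limiting squared overlaps of earlier wave functions for $r=0$.

| $N$ | $\alpha$ | $\beta$ | $\delta$ | Molecule [5] | Laughlin (upper bound) |
|---|---|---|---|---|---|
| 3 | 0 | 0 | – | 1 | 1 |
| 4 | 1/2 | 0.08756 | – | 0.967 | 0.997 |
| 5 | 1/2 | 0.08683 | – | 0.848 | 0.982 |
| 6 | 0.58310 | 0.00623 | – | 0.773 | 0.690 |
| 7 | 0.53336 | 0.02204 | 0.00261 | 0.806 | 0.741 |

The degree of $J$ is proportional to $M$, so $J$ could move almost all the weight of the state to a different shape. The main step of the proof is to exclude this.

### 5.3 Location of the maximum

Assign the weight $w_l=\alpha n/(2M_0)$ to each ring class $l\ge1$, and add $\beta$ to $w_1$ and $\delta$ to $w_3$. Put $w_0=2\alpha/N$ for $N=6,7$, and $w_0=0$ otherwise. Define
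$$G(\xi)=\sum_lw_l\langle\log|1+u_l|^2\rangle-\log(1+|\xi|^2).$$

**Lemma 2.** *For admissible parameters, $G(\xi)<0$ for all $\xi\ne0$.*

*Proof.* **Ring bonds.** Put $\rho=\sum_{j\ge2}|\xi_j|^2$, and note that $c_{1l}=0$ for $l\ge1$. Suppose the mean of $|u|^2$ over a group of bond classes is at most $L\rho$, with $L\ge1$. The mean of $u$ is zero. By Jensen's and Bernoulli's inequalities, the mean of $\log|1+u|^2$ is then at most
$$\log(1+L\rho)\le L\log(1+\rho).$$
We apply this separately to the groups with coefficients $\alpha$, $\beta$ and $\delta$, using (3.4) and the identity
$$\sum_{l=1}^{n-1}\frac{\sin^2j\theta_l}{\sin^2\theta_l}=j(n-j). \tag{5.3}$$
The ring bonds thus contribute at most $\Lambda\log(1+\rho)$ to $G$, where for $N=3,\dots,7$ respectively
$$\Lambda=\alpha+\beta,\quad\tfrac43\alpha+2\beta,\quad\tfrac32\alpha+\varphi_0^2\beta,\quad\alpha+\varphi_0^2\beta,\quad\tfrac97\alpha+4\beta+\delta .$$
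In the admissible ranges $\Lambda<1$. This proves the lemma for $N\le5$.

**Bonds to the center.** For $N=6,7$ a sharper estimate is needed. Put
$$y_k=1+u_{k0},\quad v=\sqrt N\xi_1,\quad P=\langle|y|^2\rangle=1+\rho+|v|^2,\quad\chi=P^{-1}\langle|y_k|^2\zeta^k\rangle .$$
We may assume that all $y_k\ne0$, since otherwise $G=-\infty$ or $w_0=0$. Then $|\chi|<1$. As in Szegő's prediction inequality, we use
$$\langle|y_k(1-\chi\zeta^{-k})|^2\rangle=P(1-|\chi|^2),\qquad\prod_k(1-\chi\zeta^{-k})=1-\chi^n .$$
Jensen's inequality and $n\ge4$ give
$$\langle\log|y|^2\rangle\le\log P+\log(1-|\chi|^2)-\tfrac12\log(1-|\chi|^4)\le\log P-|\chi|^2 .$$

Let $Y=|v|^2/(1+\rho)$. Then $P=(1+\rho)(1+Y)$ and $1+|\xi|^2=(1+\rho)(1+Y/N)$. Consequently
$$NG\le h(Y)-s\log(1+\rho)-2\alpha|\chi|^2, \tag{5.4}$$
where
$$h(Y)=2\alpha\log(1+Y)-N\log(1+Y/N),\qquad s=N-N\Lambda-2\alpha .$$
With $\gamma=2\alpha-1$, admissibility gives
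$$s\ge1.12,\ \ \gamma\le0.18\quad(N=6),\qquad s\ge0.39,\ \ \gamma\le0.08\quad(N=7).$$
If $\gamma\le0$, then $h(Y)<0$ for $Y>0$, and the lemma follows.

**The case $\gamma>0$.** We have
$$h'(Y)=\frac{\gamma-(1-2\alpha/N)Y}{(1+Y)(1+Y/N)},\qquad 1-2\alpha/N>0.8 .$$
Hence $h(Y)\le\gamma Y$ and $h(Y)\le\gamma^2/1.6$. Also
$$h(\tfrac12)\le1.18\log\tfrac32-6\log\tfrac{13}{12}<0 .$$
Since $h'$ changes sign only once, $h(Y)<0$ for all $Y\ge1/2$.

Suppose $G(\xi)\ge0$. Then (5.4) forces $Y<1/2$ and $\log(1+\rho)\le\gamma^2/(1.6s)<0.0181$. It follows that
$$\sqrt\rho<0.14,\qquad P<1.53,\qquad\log(1+\rho)\ge0.99\rho .$$
The Fourier expansion of $y_k$ gives
$$P\chi=v+\xi_2\bar v+\sum_{j=3}^{n-1}\xi_j\bar\xi_{j-1}+\bar\xi_{n-1}.$$
Thus $P|\chi|\ge|v|(1-\sqrt\rho)-\rho-\sqrt\rho$, and so $|v|\le1.78|\chi|+1.33\sqrt\rho$. The Cauchy–Schwarz inequality and (5.4) now yield
$$|v|^2\le\Big(3.17+\frac{1.79}s\Big)\big(|\chi|^2+0.99s\rho\big)\le\Big(3.17+\frac{1.79}s\Big)h(Y)\le\gamma\Big(3.17+\frac{1.79}s\Big)|v|^2 .$$
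The last coefficient is below 0.86 for $N=6$ and below 0.63 for $N=7$. Hence $v=0$, and (5.4) then gives $\rho=0$. ∎

### 5.4 Overlaps

*Proof of Theorem 3.* Equations (3.3), (3.4) and (5.3) give
$$\sum_lw_l\langle u_l^2\rangle=\sum_j\tau_j\xi_j\xi_{j'},$$
with the $\tau_j$ listed in §5.2. Therefore
$$G=-|\xi|^2-\operatorname{Re}\sum_j\tau_j\xi_j\xi_{j'}+O(|\xi|^3).$$
Since all $|\tau_j|<1$, the maximum at $\xi=0$ is nondegenerate.

Let $G_M$ be the function $G$ formed with the degrees of the three factors of $J$, divided by $M-1$, in place of $\alpha,\beta,\delta$. On the unit sphere,
$$\big|\ell_0^{\,M-1-\deg J}J(z)/J(x)\big|^2=e^{(M-1)G_M}.$$
The function $e^G$ extends by zero to $\ell_0=0$, because $\alpha+\beta+\delta<1$. It is jointly upper semicontinuous in the shape and the nonnegative weights. Compactness of the shape space, Lemma 2 and nondegeneracy therefore give
$$G_M\le-c\min(1,|\xi|^2)$$
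for some $c>0$ and all large $M$. In particular, the term in brackets in (5.1), divided by $J(x)$, is exponentially small outside $D$.

The factor $J$ is invariant under the cyclic shift, and $n$ divides $\deg J$. The shift thus multiplies the bracket by $\zeta^{M-r}=(-1)^{n-1}$, so the $n$ cyclic terms in $\mathcal A$ add without cancellation. All other terms are exponentially small on $D$.

Since $\langle u_l\rangle=0$, expansion of the logarithm gives
$$J(x+\eta/\sqrt M)/J(x)\to f_\tau(\eta).$$
The bound on $G_M$ supplies a Gaussian majorant. A suitable multiple of $\Phi_M$ therefore has profile $\eta_rf_\tau$, and in particular $\Phi_M\ne0$.

Expansion in monomials gives
$$\langle f_t,f_\tau\rangle=\pi^{N-2}\prod_j(1-t_j\tau_j)^{-1/2},\qquad\langle\eta_rf_t,\eta_rf_\tau\rangle=\frac{\langle f_t,f_\tau\rangle}{1-t_r\tau_r}\quad(r\ge2).$$
Together with Theorem 2, this proves (5.2). Multiplication by $Z$ does not change normalized overlaps of translation-invariant states, which covers $r=1$.

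Finally,
$$1-F_j^2=\frac{(t_j-\tau_j)^2}{(1-t_j\tau_j)^2},$$
so the limit equals one exactly when $\tau=t$. For $N=6,7$ these linear equations have the unique solution $\alpha=\sqrt N\,t_1/2$, with
$$\beta=-\frac{t_2}{\varphi_0}\quad(N=6),\qquad\beta=-\frac{t_3}3-\frac{2\alpha}{21},\quad\delta=t_2+\frac\alpha7+2\beta\quad(N=7).$$
For $N=4,5$ we choose $\alpha=1/2$ and solve the single equation for $\beta$. For $N=3$ there is no condition. The resulting values, shown in Table III, are admissible. ∎

The molecule column of Table III is (5.2) with $\tau=0$.

The Laughlin state $\prod_{i<j}(z_i-z_j)^p$, with $p$ odd, has $r=0$. Its local form corresponds to $\alpha=1$ and $\beta=\delta=0$, for which still $|\tau_j|<1$. On a sufficiently small $D$, its normalized restriction therefore converges to that of $f_\tau$. Since $\Psi_M$ concentrates in the wells, any weight elsewhere can only lower the limiting overlap. Thus (5.2) bounds the upper limit of its squared overlap, which gives the last column.

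## §6. Discussion and Conclusion

The crossover proposed in ref. [1] holds for the positions of the strong cusps, which at large $M$ are fixed by the polygon alone. It does not hold for the wave function. Within the family (5.1), any number of vortices that is $o(M)$ gives the same limiting overlap as none, and this limit is below one for $4\le N\le7$.

For $N=6$ and 7, exactness within this family requires
$$2q\simeq0.583/\nu\qquad\text{and}\qquad2q\simeq0.533/\nu$$
respectively, where $\nu=M_0/M$ is the filling factor. The number of vortices per pair thus remains more than half the Laughlin value $1/\nu$, however dilute the dot becomes.

Theorem 3 also accounts for the accuracy found in ref. [9]. With these values of $\alpha$ and $\beta=\delta=0$, the limiting squared overlaps for $r=0$ are 0.9999 and 0.9959. The uniform CF crystal is therefore very nearly exact, and the small bond-dependent factors remove the remaining error.

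The results are asymptotic. We have not estimated the value of $M$ beyond which the list of cusps is final, so the small magic numbers still rest on diagonalization. The restriction to $N\le7$ matches the range of the classification in ref. [10].

In summary, for three to seven electrons we have identified all large magic numbers, including infinite series outside both earlier selection rules. Every corresponding state is asymptotically a CF crystal with at most one vibrational quantum.

## References

1. T. Seki, Y. Kuramoto and T. Nishino, J. Phys. Soc. Jpn. **65** (1996) 3945.
2. W. Y. Ruan, Y. Y. Liu, C. G. Bao and Z. Q. Zhang, Phys. Rev. B **51** (1995) 7942.
3. P. A. Maksym, Phys. Rev. B **53** (1996) 10871; P. A. Maksym, H. Imamura, G. P. Mallon and H. Aoki, J. Phys.: Condens. Matter **12** (2000) R299.
4. J. K. Jain and T. Kawamura, Europhys. Lett. **29** (1995) 321.
5. C. Yannouleas and U. Landman, Phys. Rev. B **66** (2002) 115315; arXiv:cond-mat/0302504.
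6. S. M. Reimann, M. Koskinen, Y. Yu and M. Manninen, arXiv:cond-mat/0602039. For molecular trial states with vibrational factors, see C. Yannouleas and U. Landman, arXiv:1001.1090.
7. G. S. Jeon, C.-C. Chang and J. K. Jain, arXiv:cond-mat/0310287; arXiv:cond-mat/0611309.
8. H. Yi and H. A. Fertig, Phys. Rev. B **58** (1998) 4019. Gaussian correlations in the bulk crystal go back to P. K. Lam and S. M. Girvin, Phys. Rev. B **30** (1984) 473.
9. C.-C. Chang, G. S. Jeon and J. K. Jain, Phys. Rev. Lett. **94** (2005) 016809.
10. M. Moczurad and P. Zgliczyński, Celest. Mech. Dyn. Astron. **131** (2019) 46, arXiv:1812.07279. The case $N=4$ is due to A. Albouy; the earlier numerical lists are due to R. Moeckel and to D. L. Ferrario, arXiv:math/0204198.
11. V. M. Bedanov and F. M. Peeters, Phys. Rev. B **49** (1994) 2667.
12. A. Deleporte, J. Spectr. Theory **9** (2019) 79.
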